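\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{dfn}{\bigskip\noindent{\bf Definition}\ }{\par\bigskip}
\newenvironment{rem}{\bigskip\noindent{\bf Remark}\ }{\par\bigskip}
\newenvironment{proof}{\medskip\noindent{\bf Proof:}\ }{\hfill$\square$\par\bigskip}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\tM}{\widetilde M}

\begin{document}

\begin{center}
{\Large\bf Tait's Flyping Conjecture\\[1ex]
for Bouquets of Arbitrary Valence}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tait's flyping conjecture is proved, with respect to ambient isotopy,
for prime alternating diagrams of graphs in $\mathbb S^3$ with one
vertex of any valence greater than four. Equivalently, flypes classify
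prime alternating tangles with three or more strings even when the
endpoints may move freely on the boundary sphere. The proof shows that
the topology of such a graph determines a rigid structure at its vertex.
It uses an action of the orbifold group of the tangle on a
nonpositively curved complex, together with a maximum principle for
alternating diagrams.
\end{abstract}

\section*{Introduction}

Tait \cite{tait} conjectured that the reduced, prime, alternating
diagrams of a link differ only by flypes. This was proved by Menasco and
Thistlethwaite \cite{mt}; a purely geometric proof is due to Kindred
\cite{kin}. For graphs in $\mathbb S^3$ the question has two forms.
Rigid vertex isotopy keeps the edges at each vertex in a small disk.
Ambient isotopy, which is the topological equivalence relation, allows
them to be braided arbitrarily.

Rigid vertices can be treated much like parts of a link diagram. The
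flyping theorem of \cite{mt} includes rigid vertices of valence four.
Adams et al.\ \cite{adams} proved minimality of the crossing number for
alternating graphs with rigid vertices of even valence. McKay and Meier
\cite{mm} recently proved the flyping theorem for tangles with fixed
endpoints, that is, for one rigid vertex of any valence.

For ambient isotopy, minimality of the crossing number has been
established for classes of 4-regular graphs \cite{saw1} and of
one-vertex graphs \cite{fh}. A flyping theorem has been known only for
4-regular graphs, where it is due to Sawollek \cite{saw2}. He describes
the braiding at a vertex by a rational tangle and detects it with the
Kauffman polynomial. At a vertex of valence $2m\geq6$ the braiding is an
arbitrary mapping class of the $2m$-punctured sphere, and no comparable
calculation is available.

This article proves the flyping conjecture, under ambient isotopy, for a
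vertex of any valence $2m\geq6$. As in \cite{saw2}, the point is that
ambient isotopy and rigid vertex isotopy agree on prime alternating
diagrams. The method is different. From one diagram we build a CAT(0)
complex on which the meridians act as point reflections. A maximum
principle confines every other alternating diagram to a convex
subcomplex, and this forces the two diagrams to have the same structure
at the vertex. Graphs with several vertices of arbitrary valence are
covered when the vertices lie on a crossingless tree (Corollary
\ref{trees}). The general case of several vertices remains open.

Section \ref{diagrams} fixes the equivalence relations, and section
\ref{group} introduces the orbifold group and the maximum principle. In
section \ref{properties} prime diagrams are drawn in the plane with
convex faces. The results are stated in section \ref{main}. The complex
is constructed in section \ref{complex}, and the main theorem is proved
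in section \ref{mainproof}.

\section{Diagrams of Bouquets}
\label{diagrams}

A {\em bouquet\/} is a graph in $\mathbb S^3$ with a single vertex, of
valence $2m$, and possibly further components that are circles. Removing
an open ball around the vertex leaves a {\em tangle\/} $T$ with $2m$
endpoints in a ball $M$. A diagram of the bouquet becomes a diagram $D$
of $T$ in the equatorial disk $\Delta$ of $M$. The endpoints are evenly
spaced on the {\em equator\/} $E=\partial\Delta$.

Two bouquets are {\em ambient isotopic\/} if and only if there is an
orientation preserving homeomorphism $(M,T)\to(M,T')$. They are {\em
rigid vertex isotopic\/} \cite{kauf} if it can be chosen to preserve
$E$. In that case it agrees on $\partial M$, after an isotopy, with one
of the $4m$ {\em rotations\/} of $M$ that preserve $E$ and the set of
endpoints. Half of these rotations turn the diagram over.

All diagrams below are connected and have crossings and endpoints. The
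{\em edges\/} of $D$ are those of its underlying plane graph, and an
{\em end\/} is an edge that reaches $E$. The {\em strands\/} are the
pieces into which $T$ is cut at the undercrossings. An end is an {\em
over-end\/} or an {\em under-end\/} according to its position at its
crossing. In an alternating diagram the two kinds alternate along $E$,
and every strand other than an under-end passes over exactly one
crossing.

The edges leaving a set $Z$ of crossings, including ends, are its {\em
exits}. If $D$ is alternating, exactly half of the exits pass under at
their crossing in $Z$, because every edge inside $Z$ is once over and
once under.

\section{The Orbifold Group, and a Maximum Principle}
\label{group}

Let $\Gamma$ be the quotient of $\pi_1(M\setminus T)$ by the squares of
all meridians, and let $\tM\to M$ be the associated covering, branched
over $T$. The preimages of the endpoints are called {\em punctures}.
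Each is fixed by a meridian. The preimage of $E$ cuts $\partial\tM$ into
$2m$-gons, called {\em hemispheres}, whose corners are punctures.

Every hemisphere determines a Wirtinger presentation of $\Gamma$, read
off by looking at $D$ from the corresponding side. There is an
involution $x_a$ for each strand $a$, and a relation $x_zx_ax_z=x_b$
wherever $z$ passes over $a$ and $b$. The generators at the ends are the
meridians fixing the corners of the hemisphere. Over-ends and under-ends
are interchanged when $D$ is viewed from the other side.

\begin{dfn}
A {\em colouring space\/} is a complete CAT(0) space with an isometric
action of $\Gamma$ in which every meridian $x$ has exactly one fixed
point $p(x)$.
\end{dfn}

For CAT(0) spaces see \cite{bh}. In a colouring space $p(x)$ is the
midpoint of $[y,xy]$ for every $y$. So if $p(x_a)$ is called the {\em
point\/} of the strand $a$, the point of the upper strand at a crossing
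is midway between those of the lower strands. This generalizes Fox
colourings. The extremal argument in the next proof is familiar for
those; compare also \cite{greene}.

\begin{lemma}
\label{max}
Let $D$ be alternating, and fix a hemisphere.
\begin{enumerate}
\item A closed convex subset $C$ of a colouring space that contains the
points of the under-ends contains the points of all strands.
\item Any choice of points of $\R^n$ for the under-ends extends uniquely
to a solution of the midpoint conditions. The reflections in these
points make $\R^n$ a colouring space.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (a) fails. Among the points of strands that are farthest from
$C$, choose one, $p$, farthest from a fixed base point. Let $Z$ be the
nonempty set of crossings whose upper strand has the point $p$. The
distance to $C$ is convex, and the squared distance to the base point is
strictly convex. Hence the lower strands at these crossings also have
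the point $p$. They are not under-ends, so no exit of $Z$ passes under
at $Z$. Thus $Z$ has no exits, which is absurd.

The linear system in (b) has as many unknowns as equations. By (a), its
homogeneous version has only the zero solution.
\end{proof}

\section{Properties of Prime Diagrams}
\label{properties}

\begin{dfn}
A connected diagram $D$ is {\em prime\/} if the following hold for
curves that avoid the crossings and cross the edges in at most two
points.
\begin{itemize}
\item[(P1)] A simple closed curve of this kind encloses no crossing.
\item[(P2)] A properly embedded arc of this kind has no crossing on one
of its two sides.
\end{itemize}
\end{dfn}

Both conditions hold if all crossingless closures of $D$ are reduced and
prime, which is the hypothesis used in \cite{saw2} for $m=2$. For the
rest of this section let $m\geq3$, and let $D$ be prime and alternating.

By (P1) every nonempty set of crossings has at least four exits. If two
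sets with four exits intersect, their union therefore has at most
$4+4-4$ exits. So the maximal sets with four exits partition the
crossings. They are called {\em tiles}. Each tile is a connected
alternating diagram with four ends, cut out by a disk. There are at
least two tiles, since $2m>4$.

Contract every tile to a point. The edges joining two tiles are called
{\em joints}. A face of the contracted graph is {\em outer\/} if it
meets $E$, and a joint is {\em outer\/} if it borders an outer face. The
other faces and joints are {\em inner}. A tile incident with an end of
$D$ is an {\em end tile}.

\begin{lemma}
\label{tiles}
\begin{enumerate}
\item Every joint borders an inner face, and an inner face has at most
one outer joint.
\item An end tile carries one end, two outer joints next to it, and an
inner joint opposite to it. Any other tile has at most one of its four
sides on an outer face.
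\item No inner joint connects two end tiles.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) failed, an arc crossing one or two joints would violate (P2).
Going around a tile, (a) says that neither a joint nor an inner face
lies between two outer faces. This gives (b). Suppose an inner joint
connects two end tiles. A face next to it has an outer joint at each of
them, and these coincide by (a). The union of the two tiles then has at
most four exits, contrary to maximality.
\end{proof}

\begin{lemma}
\label{segment}
Give the under-ends of a tile $Q$ the values $0$ and $1$, and let
$c(a)\in[0,1]\cap\mathbb Q$ be the resulting value of a strand $a$ of
$Q$. The over-ends have values $t$ and $1-t$ with $0<t<1$. In any
colouring space for the group $\Gamma_Q$ of the tile, the point of $a$
lies on the segment between the points of the under-ends, at the
fraction $c(a)$ of its length.
\end{lemma}

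\begin{proof}
The last statement follows from the two parts of Lemma \ref{max}. The
product of the four reflections at the ends is trivial, so the values of
the over-ends add up to $1$. If one of them were $0$, the crossings
whose upper strand has value $0$ would form a nonempty set with at most
one exit passing under. That set would have at most two exits, contrary
to (P1).
\end{proof}

Now place the $m$ under-ends of $D$, in their cyclic order, at the
vertices of a strictly convex polygon in $\R^2$, and extend by Lemma
\ref{max}(b). Each tile $Q$ is spread along a segment $J_Q$. Each inner
face determines a closed polygon whose vertices are the points of its
joints.

The next lemma is a variant of Tutte's theorem on convex drawings
\cite{tutte}, and the drawings are related to the T-graphs of \cite{ks}.
The proof adapts Tutte's $K_{3,3}$ argument and the index count of
\cite{ggt}.

\begin{lemma}
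\label{convex}
The segments $J_Q$ are nondegenerate, and those of adjacent tiles are
not parallel. The polygon of every inner face is strictly convex.
\end{lemma}

\begin{proof}
Let $\lambda$ be a nonconstant affine function on $\R^2$. Consider the
crossings at which $\lambda$ vanishes on all three strands, and let $Z$
be a component of the subgraph they span. The first assertion follows if
$Z$ always has at most four exits, because then $Z$ cannot contain two
tiles.

Form the plane graph whose vertices are the strands, the upper strand at
each crossing being joined to both lower strands. Add a cycle through
the under-ends, outside $\Delta$. By the argument of Lemma \ref{max},
every vertex with $\lambda>0$ is joined through such vertices to an
under-end. The under-ends with $\lambda>0$ are consecutive. So the
positive vertices span a connected subgraph, and so do the negative
ones. The upper strands of $Z$ span a connected subgraph $Z'$ as well.

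An exit that passes under at $Z$ lies on a strand $a\notin Z'$ which is
adjacent to $Z'$ and has $\lambda(a)=0$. Either $a$ is an under-end, or
it passes over a positive and a negative strand. Different exits give
different strands, since otherwise a cycle in $Z'\cup\{a\}$ would cut
off a vertex with $\lambda\neq0$ from the under-ends. If $\lambda$ does
not take both signs on the strands, all these strands $a$ are
under-ends, so there are at most two. If it takes both signs, each of
them is adjacent to a positive and a negative vertex, and three would
give a $K_{3,3}$ minor. Hence $Z$ has at most four exits.

For the second assertion let $\lambda$ be generic, and let $k$ be the
number of tiles. There are $2k-m$ joints and $k-m+1$ inner faces. The
point of a joint is an endpoint of one tile segment and an interior
point of the other. So it is a local extremum of $\lambda$ along exactly
one of the two adjacent faces.

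Consider the closed walk along the outer faces. Every under-end is a
local extremum of $\lambda$ on this walk, and no over-end is. The lowest
and the highest under-end divide the walk into two paths, along which
the values at the under-ends increase. An intermediate under-end that is
a local maximum is followed by a local minimum before the next
under-end. One that is a local minimum is similarly preceded by a local
maximum. This gives $m-2$ distinct extrema at joints.

At most $(2k-m)-(m-2)=2(k-m+1)$ extrema remain for the inner faces, so
each has exactly two. A closed polygon with two extrema in every generic
direction, and with no two consecutive sides parallel, is strictly
convex.
\end{proof}

\section{Tait's Flyping Conjecture}
\label{main}

\begin{dfn}
Suppose two neighbouring ends of a four-ended subdiagram meet in a
crossing. A {\em flype\/} turns the subdiagram over, so that this
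crossing is replaced by a crossing of the other two ends.
\end{dfn}

For fixed endpoints, McKay and Meier deduce the following from
\cite{mt}; see \cite[Theorem 3.5]{mm}. They state it for tangles that
are prime in their sense, and show that this property can be read from
an alternating diagram.

\begin{thm}
\label{rigid}
Let $D$ and $D'$ be connected alternating diagrams satisfying (P1) whose
tangles are isotopic relative to $\partial M$. Then $D'$ is obtained
from $D$ by finitely many flypes and a rotation.
\end{thm}

The main result, proved in section \ref{mainproof}, says that the
equator is determined by the tangle.

\begin{thm}
\label{equator}
Let $D$ and $D'$ be prime alternating diagrams of tangles $T$ and $T'$
with $2m\geq6$ endpoints. Every homeomorphism $h:(M,T)\to(M,T')$ is
isotopic, as a map of pairs, to one that preserves the equator. This
homeomorphism takes over-ends to over-ends when the diagrams are viewed
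from corresponding sides. In particular, the two bouquets are ambient
isotopic if and only if they are rigid vertex isotopic.
\end{thm}

\begin{cor}
\label{flyping}
Two prime alternating diagrams of bouquets of valence at least six are
ambient isotopic if and only if one is obtained from the other by a
rotation and finitely many flypes. The rotation can be chosen to act on
the endpoints as a given isotopy does.
\end{cor}

\begin{proof}
Flypes and rotations are ambient isotopies. Conversely, by Theorem
\ref{equator} we may rotate $D$ so that $h$ is the identity on $\partial
M$. The tangles are then isotopic relative to $\partial M$ and have the
same over-ends, and Theorem \ref{rigid} applies.

To see that no further rotation is needed, first add alternating twists
of one, two and three crossings to three disjoint pairs of neighbouring
ends, in both diagrams. This preserves (P1). By Lemma \ref{tiles}(b) the
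tiles of the enlarged diagrams are the old tiles and the three twists.
Every flype takes place inside a tile. So the rotation given by Theorem
\ref{rigid} preserves each of the three pairs, and it is the identity.
\end{proof}

\begin{cor}
\label{trees}
Let $G$ and $G'$ be graphs in $\mathbb S^3$, of arbitrary valences, with
diagrams in which all vertices lie on subtrees $\tau$ and $\tau'$ that
meet no crossing. Suppose that contracting the trees gives prime
alternating diagrams of valence at least six. If an ambient isotopy
takes $(G,\tau)$ to $(G',\tau')$, then the diagrams differ by flypes and
possibly by turning the whole diagram over.
\end{cor}

\begin{proof}
Apply Corollary \ref{flyping} outside regular neighbourhoods of the
trees. Inside, a tree in a disk with its outgoing edges is determined by
its combinatorial type and the positions of their endpoints. (As usual,
vertices of valence one are excluded.)
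\end{proof}

\begin{rem}
Condition (P2) cannot simply be dropped, since twisting two neighbouring
ends is an ambient isotopy. For valence four it is not even enough to
exclude such twists. The sums of rational tangles $\frac13+\frac13$ and
$(-\frac23)+(-\frac23)$ give ambient isotopic bouquets. In their
alternating six-crossing diagrams, the faces not meeting $E$ fall into
checkerboard classes of sizes $4,1$ and $2,3$ respectively, and flypes
preserve these numbers. See \cite{saw2} for an example with a cut
vertex.
\end{rem}

\section{A Complex of Nonpositive Curvature}
\label{complex}

Let $D$ be prime and alternating with $m\geq3$, drawn in $\R^2$ as in
Lemma \ref{convex}. The group $\Gamma$ acts on $\R^2$ by Lemma
\ref{max}(b).

\subsection*{Tile trees and grids}

For a tile $Q$ let $\cT_Q$ be the quotient of $\Gamma_Q\times J_Q$ by
the relations
\[ (gx_a,y)\sim(g,x_ay). \]
Here $a$ is a strand of $Q$, and $y$ runs through the segment between
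the points of the two strands beneath $a$. If $a$ is an under-end, $y$
is the point of $a$. The numbers $c(a)$ are rational, so $\cT_Q$ is a
connected metric graph. It has an action of $\Gamma_Q$ and an
equivariant map to the line through $J_Q$ which is isometric on each
edge. It is called the {\em tile tree}.

\begin{lemma}
\label{tree}
The graph $\cT_Q$ is a tree and a colouring space for $\Gamma_Q$. It has
an equivariant map, affine on $J_Q$, to every colouring space for
$\Gamma_Q$.
\end{lemma}

\begin{proof}
Lift $J_Q$ to the universal cover of $\cT_Q$, and lift each $x_a$ so
that it fixes the lifted point of $a$. These lifts are involutions and
reflect the segments used above. They satisfy the Wirtinger relations,
because two lifts of one element with a common fixed point are equal.
Hence the lift of $J_Q$ extends to a section of the covering, and
$\cT_Q$ is a tree. The fixed set of a meridian is connected and maps to
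one point of the line, so it is a point. The last statement follows from
Lemma \ref{segment}.
\end{proof}

The boundary of a ball around $Q$ consists of an upper and a lower
square, with corners at the four ends of $Q$. A component of its
preimage in the $\Gamma_Q$-cover is called a {\em grid}. It is a
quotient $\R^2/K$ of the plane tiled by unit squares, on which the
meridians act by half-turns about lattice points.

Send each lattice point to the fixed point of its meridian in $\cT_Q$.
By Lemma \ref{segment}, applied from above and from below, this extends
to a map of the grid that takes every square affinely onto a segment.
Its composition with the map to the line is, in suitable coordinates,
the {\em level\/} function
\[ (\xi,\eta)\longmapsto t\xi+(1-t)\eta . \]
The lowest and the highest corner of a square are the under-ends as seen
from that square. The group $K$ preserves levels, so it is trivial or
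generated by a translation $(2a,-2b)$ with positive integers $a,b$.

The two ascending sides at a lattice point belong to a common square, so
they start in the same direction in $\cT_Q$. The same holds for the two
descending sides, and the meridian interchanges these two directions.

\subsection*{The complex}

Form a graph of groups with a vertex group $\Gamma_Q$ for every tile and
an edge group $\Z/2$, generated by the meridian, for every joint. Let
$\Gamma_0$ be its fundamental group. By the Wirtinger presentation,
$\Gamma$ is obtained from $\Gamma_0$ by killing the loops around the
inner faces.

In the Bass--Serre tree of $\Gamma_0$ replace each vertex by its tile
tree, and contract each edge by identifying the two fixed points of its
meridian. This gives a tree $\cT_0$ with an equivariant map $\phi$ to
$\R^2$. The sides of the polygon of an inner face are subsegments of the
$J_Q$, and they develop into the axis in $\cT_0$ of the loop around that
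face. Attach these polygons, with trivial groups, to the finite graph of
groups $\cT_0/\Gamma_0$. The result is a complex of groups with
fundamental group $\Gamma$.

The link of its local development at a point $y\in\cT_0$ is a metric
graph. Its {\em nodes\/} are the directions at $y$, and it has two kinds
of arcs.
\begin{itemize}
\item A side of a polygon passing through $y$ gives a {\em straight
arc}, of length $\pi$, between two nodes in one tile tree.
\item The corners of polygons at a lifted joint give a {\em piece}. It
has two nodes in each of two tile trees, interchanged by the meridian of
the joint. An inner piece is a 4-cycle alternating between the two
trees. An outer piece consists of two disjoint arcs between them.
\end{itemize}
The tile trees through $y$, joined by the pieces, form a subtree $\cB_y$
of the Bass--Serre tree. Call two nodes {\em opposite\/} if $\phi$ sends
them to opposite directions. Since $\phi$ preserves the angles of the
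polygons, a path between opposite nodes has length at least $\pi$.

\begin{lemma}
\label{cat}
The complex of groups has a development $X$ which is a CAT(0) complex
with the links just described, and $X$ is a colouring space. Its tile
trees and its faces are embedded and convex. An embedded path of length
less than $\pi$ in a link contains no straight arc and at most one arc
of each piece.
\end{lemma}

\begin{proof}
A straight arc contains two opposite nodes, and so does the union of any
two arcs of a piece. This proves the last statement. Since $\cB_y$ is a
tree, a cycle in a link uses each piece an even number of times. So
every cycle contains opposite nodes and has length at least $2\pi$.

A two-dimensional complex of groups with Euclidean cells of finitely
many shapes that satisfies this link condition is developable, and its
simply connected development is CAT(0)
\cite[II.5.6 and III.$\mathcal C$.4.17]{bh}. Tile trees and faces map to
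$X$ by local isometries. These are isometric embeddings
\cite[II.4.14]{bh}. Finally, $\phi$ induces an equivariant map
$X\to\R^2$ which is injective on each cell. The fixed set of a meridian
is convex and maps to a point, so it is a point.
\end{proof}

\subsection*{Walls}

Let $N\subset M$ be the union of balls around the tiles, tubes around
the joints, and the thickened inner faces. Its complement is a collar of
$\partial M$ in which $T$ is a product, so we identify $\partial M$ with
$\partial N$. Then $\partial\tM$ is made of the following parts.
\begin{itemize}
\item There are two copies of every face of $X$.
\item There are {\em strips\/} on the tubes, between consecutive faces.
A lifted inner joint has four strips, each contained in a hemisphere. A
lifted outer joint with meridian $x$ has two faces $F$ and $xF$, and two
strips.
\item There are {\em blocks}, the rectangles into which the grids are
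cut by the lines along which faces are attached. By Lemma \ref{tiles}(b)
their sides have length 1 or 2. The corners of a block are inner joints,
the midpoints of its sides of length 2 are outer joints, and the centre
of a $2\times2$ block is a puncture.
\end{itemize}
Each block maps onto a segment of a tile tree. In a component of
$\partial\tM$, collapse every strip to a point and every block, along
its levels, to its segment. The resulting polygonal complex is called a
{\em wall}. It has a natural map to $X$.

The link of a wall at a point $y$ of its 1-skeleton is described as
follows. Take a block with $y$ in the interior of its segment. The level
of $y$ meets the boundary of the block in two points, and for each there
are three possibilities.
\begin{itemize}
\item It is an outer joint. The link contains both arcs of the piece,
and the strip leads to another block with $y$ in the interior of its
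segment.
\item It is not a lattice point. The link contains a straight arc.
\item It is an inner joint. Since $D$ is alternating, the strip leads to
a block whose segment ends at $y$. The link contains two consecutive
arcs of the piece. They form a {\em cap}, whose middle node, the {\em
tip}, lies in the tile tree of that second block.
\end{itemize}
So the link is given by a {\em chain\/} of blocks joined by outer
pieces. The chain is infinite in both directions, or it is closed off at
each end by a straight arc or a cap. The four caps in an inner piece
correspond to its four strips.

\begin{lemma}
\label{walls}
Every wall embeds in $X$ as a convex subcomplex.
\end{lemma}

\begin{proof}
Adjacent blocks of a grid have different ranges of levels, so no block
is adjacent to itself. Hence a chain does not backtrack in $\cB_y$, and
its two ends cannot be the same straight arc. If its two caps lie in one
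piece, they are opposite halves of it. So the link of the wall embeds in
that of $X$.

Consider an embedded path of length less than $\pi$ between two nodes of
the wall. By Lemma \ref{cat} it has one arc in each piece on the path of
$\cB_y$ between these nodes, and no other arcs. The outer pieces on that
path belong to the wall entirely. An inner piece on it contains a cap
whose tip is an end of our path, and both arcs of the piece at the tip
belong to the cap. So the path lies in the link of the wall. The map to
$X$ is therefore a local isometry, and \cite[II.4.14]{bh} applies.
\end{proof}

It follows that every face lies in exactly two walls, and that distinct
blocks whose segments share an edge lie in different walls. The sets
that were collapsed are contractible, so the components of $\partial\tM$
are simply connected. Each is thus the universal cover of the sphere
$\partial M$ with $2m$ cone points of order two.

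\subsection*{Intersections of walls}

Suppose a grid has blocks of size $w\times h$. A generic level line
meets infinitely many blocks if $K$ is trivial, and $2a/w+2b/h$ blocks
otherwise. This number is at least three unless $w=h=2$ and $a=b=1$. In
that case the tile is called {\em thin}. A thin tile is an end tile with
$t=\frac12$; an end tile consisting of one crossing is an example. The
grid shows the following.
\begin{itemize}
\item[(T1)] Two faces of a wall on the two sides of an edge lie in the
same pair of walls if and only if the tile of that edge is thin. If it
is not thin, the edge lies in at least three walls.
\item[(T2)] A chain has two caps in one piece if and only if it consists
of a block of a thin tile and $y$ is its puncture. Indeed, this requires
$(w,-h)\in K$.
\end{itemize}
A {\em ray\/} is a segment from the puncture of a $2\times2$ block to
one of the outer joints of that block. The segment of a block of a thin
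tile is a union of rays.

Let $F$ be a face with an outer joint, at the point $y$ and with
meridian $x$. The two walls containing $F$ also contain $xF$ and are
interchanged by $x$. Starting from $F$, go around $y$ in both directions
across rays of thin tiles for as long as possible. This gives a finite
or infinite sequence of faces $F_i$. All have their outer joint at $y$,
and all these joints have the meridian $x$, because the half-turns about
$(1,0)$ and $(0,1)$ differ by the translation $(2,-2)$. The union of the
$F_i$ and the $xF_i$ is a {\em double fan}. It lies in both walls, and
its {\em centre\/} $y$ is its only cut point.

\begin{lemma}
\label{meet}
\begin{enumerate}
\item The intersection of two walls without a common face is contained
in one tile tree. So is the intersection of any three walls.
\item If two walls share a face $F$, their intersection is the double
fan of $F$ if $F$ has an outer joint, and is $F$ otherwise.
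\item Let $q$ be a puncture of a wall. A face $F$ of the wall that
contains $q$ is attached to the block of $q$, next to an outer joint,
and $q$ is an over-end of the hemisphere containing $F$. A hemisphere
with $q$ as an over-end contains such a face $F$. A hemisphere with $q$
as an under-end contains $xF$ for such a face, where $x$ is the meridian
of its outer joint.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose the links of two walls at $y$ share two nodes in different
tile trees. Both walls then use every piece on the path of $\cB_y$
between these trees. If the piece is outer, they share its arcs. If it
is inner, each wall has a cap in it whose tip is one of the two given
nodes. The caps are different, so their tips are different, and the caps
share an arc. In both cases the walls share a face at this piece, and no
third wall can contain both nodes. Since intersections of walls are
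convex, (a) follows.

(b) Let $R$ be the asserted set. By convexity it suffices to show that
the intersection coincides with $R$ near every point $y$ of $R$. Along a
side of a face of $R$ the two walls have adjacent blocks. Their segments
overlap exactly in the image of the common side of the blocks.

If $y$ is interior to this overlap, the two chains continue from the far
sides of the blocks. They share an arc there only if a nearby level line
meets just two blocks. Then the tile is thin, the new face belongs to
$R$, and the argument continues with it. If $y$ is an end of the
overlap, it is an inner joint. The two chains lie on different sides of
its piece in $\cB_y$ and end there in caps. They share one corner, or,
by (T2), two corners on the two sides of a ray of a thin tile. These
corners belong to $R$. In both cases the argument for (a) shows that no
further nodes are shared.

(c) The level of the centre of a $2\times2$ block runs through the two
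squares in which the centre is an over-end, and it avoids the midpoints
of the sides. Every unit segment of the boundary ends at one of these
midpoints. This gives the first two statements. For the last, take a
face $F$ at one of the two squares and its image under the half-turn
about $q$. Their neighbours across the outer joints are attached to the
two remaining squares.
\end{proof}

\section{Proof of Theorem \ref{equator}}
\label{mainproof}

Use $h$ to regard $D$ and $D'$ as diagrams of one tangle, with equators
$E$ and $E'$. They have the same group $\Gamma$, the same meridians, and
the same covering $\tM$. Let $X$ and $X'$ be their complexes. The walls
of both correspond to the components of $\partial\tM$. We shall show in
turn that corresponding walls have the same vertices, faces and caps.

By Lemmas \ref{tree} and \ref{cat} there is an equivariant map $f$ from
the 1-skeleton of $X$ to $X'$, and there is one in the other direction.
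Both take the fixed point of a meridian to the fixed point of the same
meridian. So they are mutually inverse on these points. We take the
fixed points of meridians as the {\em vertices\/} of both complexes and
identify the two vertex sets. An {\em edge\/} is now a segment of a tile
tree between consecutive vertices. A {\em tile path\/} is a path without
backtracking that lies in one wall and in one tile tree. All arguments
below are symmetric in $X$ and $X'$.

\begin{lemma}
\label{transfer}
Corresponding walls have the same vertices. The map $f$ takes every tile
path injectively onto a geodesic.
\end{lemma}

\begin{proof}
Let $y$ be a vertex of a wall $H$ of $X$. It lies on the segment of a
square, and so between the points of two strands of $D$ as seen from a
hemisphere of $H$. The corresponding wall $H'$ of $X'$ is convex and
contains the fixed points of the meridians at the corners of this
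hemisphere. By Lemma \ref{max}, applied to $D$ in the space $X'$, it
contains the points of both strands. By Lemma \ref{segment} the map $f$
is affine on the segment of the square. Hence $y\in H'$.

The map $f$ is not constant on such a segment, since it is injective on
vertices. The segments of adjacent squares overlap, so $f$ takes the
segment of a whole block onto a geodesic. At an interior vertex, a tile
path either runs through the interior of the segment of a block, or uses
the tips of two caps in one piece. In the second case its two directions
are interchanged by a meridian, and so their images form the angle
$\pi$. Thus the image of the path is a local geodesic, and hence a
geodesic.
\end{proof}

\begin{lemma}
\label{faces}
Corresponding walls have the same edges and the same faces.
\end{lemma}

\begin{proof}
Suppose two walls share no face in $X$. A wall has at most two
directions in a given tile tree at any point. So by Lemma \ref{meet}(a)
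their intersection lies on a tile path, and its vertices lie on one
geodesic of $X'$. They cannot include all corners of a face of $X'$.
Therefore two walls share a face in $X$ if and only if they do in $X'$.

Consider an edge of a wall of $X'$. If its tile is not thin, its ends
lie in three walls by (T1). The geodesic between them in $X$ is then a
tile path. It has no interior vertex by Lemma \ref{transfer}, so it is
an edge.

If the tile is thin, the edge lies on a ray. This ray joins the centre
$y$ of a double fan to a puncture $q$ of one of its two walls. In $X$
the intersection of these walls is a union of faces and contains $q$. By
Lemma \ref{meet}(b) and (c) it is a double fan whose centre is joined to
$q$ by a ray. The meridian of the double fan in $X'$ interchanges the
two walls, so it fixes the centre in $X$ as well. That centre is
therefore $y$. Thus $[y,q]$ is a tile path in both complexes and
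consists of the same edges in both.

Finally, the boundary $c$ of a face $F'$ of $X'$ is a cycle of edges in
the intersection of two walls. By Lemma \ref{meet}(b) it bounds in $X$
either one face or several consecutive faces of a double fan. In the
second case a ray between two of them has both ends on $c$ without lying
in $c$. That ray is a geodesic edge path in $X'$, which contradicts the
convexity of $F'$.
\end{proof}

The links of corresponding walls are therefore the same graphs, although
their arcs may have different lengths.

\begin{lemma}
\label{caps}
Corresponding walls have the same caps.
\end{lemma}

\begin{proof}
Let $C$ be an inner piece of $X'$ at $y$. Nodes two steps apart on $C$
are interchanged by a meridian, so they are opposite in $X$. If an arc
of $C$ were straight in $X$, the next arc would join two nodes with the
same direction in $\R^2$, which is impossible. As $\cB_y$ is a tree, $C$
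is either a piece of $X$, or the union of two caps from different pieces
at one tile tree.

Suppose first that no wall contains all of $C$. Any two consecutive arcs
of $C$ lie in a wall, because they form a cap of $X'$. If they came from
different pieces of $X$, the chain of that wall would end in the two
caps that make up $C$, contrary to assumption. So $C$ is a piece of $X$.
Each of its caps is contained in only one wall, for a second wall would
own both neighbouring caps and contain $C$. So each cap belongs to the
same wall in both complexes.

Suppose now that a wall $H$ contains $C$. By (T2) in $X'$, the point $y$
is a puncture of $H$, and $C$ is the link of $H$. In both complexes $C$
then consists of the two caps at the block of this puncture. In both,
the tips lie in tiles that are not thin, by Lemma \ref{tiles}(c). In
$X'$ the other two nodes lie in a thin tile. By (T1), whether a node
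lies in a thin tile is determined by the faces and the walls. So $H$ has
the same tips in both complexes, and its block in $X$ is thin. By (T2),
$C$ is a piece of $X$. Each of the two remaining caps lies in exactly
one wall other than $H$, and belongs to that wall in both complexes.
\end{proof}

We can now compare the equators. Fix a component of $\partial\tM$, with
stabilizer $\Lambda$ and wall $H$, and a hemisphere $P'$ of $D'$ in it.
By Lemma \ref{tiles} the faces in $P'$ are connected to each other
through strips of inner joints, that is, through caps. By Lemma
\ref{caps} they all lie in one hemisphere $P$ of $D$. We claim that
every corner $q$ of $P'$ is a corner of $P$.

If $q$ is an over-end of $P'$, it lies in a face of $P'$ by Lemma
\ref{meet}(c). The same lemma, applied to $D$, shows that $q$ is an
over-end of $P$.

Let $q$ be an under-end of $P'$. By Lemma \ref{meet}(c) there is a face
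$F$ of $P'$, with an outer joint of $D'$ whose meridian $x'$ satisfies
$q\in x'F$. The intersection $H\cap x'H$ contains the two faces $F$ and
$x'F$, so it is a double fan in $X$ too. Let $x$ be the common meridian
of its outer joints in $X$. The involution $x'$ preserves the double
fan, so it fixes the centre and commutes with $x$. Both $x$ and $x'$
interchange the two walls. Hence $xx'$ lies in $\Lambda$, has order at
most two, and acts trivially on $\R^2$. Every involution in the Fuchsian
group $\Lambda$ is a meridian and acts nontrivially on $\R^2$. So
$x=x'$.

Thus $q\in xF$. By Lemma \ref{meet}(c) for $D$, the face $xF$ is
attached to the block of $q$ next to its outer joint. Its neighbour $F$
across that joint is attached to the same block. Since $F$ lies in $P$,
the point $q$ is a corner of $P$. This proves the claim.

Give $\partial M$ the hyperbolic orbifold structure obtained by doubling
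a right-angled $2m$-gon along $E$. Isotope $E'$, relative to the cone
points, so that its $2m$ sides are geodesic and it is still embedded.
This is the usual straightening of the corresponding simple closed
curves in the double cover; compare \cite{birman}. Each side of $P'$ now
joins two corners of the convex polygon $P$, so it is a side or a
diagonal of $P$. A simple closed polygon whose vertices are exactly the
corners of a convex polygon is the boundary of that polygon. Hence
$P'=P$ and $E'=E$, and we have seen that the over-ends agree. Extending
the isotopy over a collar of $\partial M$ completes the proof of Theorem
\ref{equator}. \hfill$\square$

\end{document}
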